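# Local distance transitivity beyond subdivision graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daneshkhah, Devillers and Praeger proved that local $s$-distance transitivity and local $s$-arc transitivity coincide for subdivision graphs of large enough diameter. Daneshkhah and Devillers then classified the remaining cases. These results concern bipartite graphs in which one valency is 2. We extend the first result to every valency and obtain the corresponding classification for valency 3, with no restriction on the other valency. In particular, we determine all finite locally distance transitive graphs of minimum valency 3. We also show that a finite bipartite locally $s$-distance transitive graph of minimum valency 3 has $s\le 9$, which is best possible.

## 1. Introduction

Graphs are simple, connected and locally finite. Write $\Gamma_i(v)$ for the set of vertices at distance $i$ from $v$, and let $G\le\operatorname{Aut}\Gamma$.

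The graph $\Gamma$ is *locally $(G,s)$-distance transitive* if $s\le\operatorname{diam}\Gamma$ and each stabiliser $G_v$ is transitive on each nonempty $\Gamma_i(v)$ with $i\le s$. It is *locally distance transitive* if $\operatorname{Aut}\Gamma$ has this transitivity property for all $i$. It is *locally $(G,s)$-arc transitive* if each $G_v$ is transitive on the $i$-arcs (non-backtracking walks of length $i$) starting at $v$, for all $i\le s$.

We call the vertices in the two parts of a bipartite graph *points* and *lines*. The subdivision graph $\mathsf S(\Sigma)$ is the incidence graph of the vertices (points) and edges (lines) of $\Sigma$, so its lines have valency 2. The same construction for a $k$-uniform hypergraph gives lines of valency $k$.

### Previous results

Let $\Sigma$ be a finite graph of diameter $d$, and let $G\le\operatorname{Aut}\Sigma$.

* Daneshkhah, Devillers and Praeger [7] proved that $\mathsf S(\Sigma)$ is locally $(G,s)$-arc transitive if and only if $\Sigma$ is $(G,\lceil (s+1)/2\rceil)$-arc transitive. For $s\le 2d-1$, they proved that this is also equivalent to local $(G,s)$-distance transitivity of $\mathsf S(\Sigma)$. They settled part of the range $s\ge 2d$.
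* Daneshkhah and Devillers [6] completed the range $s\ge2d$. The graphs $\Sigma$ that occur are $K_n$, $K_{n,n}$, $C_n$, the Petersen and Hoffman–Singleton graphs, and the incidence graphs of $\mathrm{PG}(2,q)$, $W(3,2^m)$ and $H(3^m)$.

Thus the problem for subdivision graphs is solved.

When both valencies are 3, the distance-transitive and the distance-regular graphs are known [2; 4, Theorem 7.5.1]. When only one valency is 3, there are restrictions on the parameters of distance-biregular graphs; see Suzuki [12] and Yamazaki [15]. Yamazaki's reduction leaves an infinite family of possible intersection arrays, recorded in [1, Theorem 4.3(xii)]. I know of no previous classification of the locally distance transitive graphs in this case.

### New results

The *eccentricity* of a vertex is the supremum of its distances to other vertices.

**Theorem A.** *Let $\Gamma$ be a bipartite graph whose lines have valency $k\ge2$. Let $G\le\operatorname{Aut}\Gamma$ and $s\ge1$.*

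1. *If $\Gamma$ is locally $(G,s)$-distance transitive and has girth $2r\le 2s$, then every point has eccentricity at most $(k-1)(r-1)+1$.*
2. *If some point has eccentricity greater than $(k-1)(s-1)+1$, then $\Gamma$ is locally $(G,s)$-distance transitive if and only if it is locally $(G,s)$-arc transitive.*

In $\mathsf S(\Sigma)$ some point has eccentricity at least $2d$. So the case $k=2$ gives the equivalence of [7] for $s\le 2d-1$. The proof adapts Terwilliger's argument for the diameter of a bipartite distance-regular graph [13].

For an abelian group $V$, let $\mathrm{TD}(V)$ have point set $V\times\{1,2,3\}$. Its lines are the triples $(a_1,a_2,a_3)\in V^3$ with sum $0$, and such a line is incident with the three points $(a_i,i)$. Let $\mathcal E$ be the following list, in which a geometry stands for its incidence graph.

| Graph | Girth | Diameter |
|---|---|---|
| $K_{3,n}$, $n\ge3$ | 4 | 2 |
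| the 3-cube | 4 | 3 |
| points and lines of $\mathrm{PG}(n,2)$, $n\ge2$ | 6 | 3 or 4 |
| $\mathrm{AG}(2,3)$ | 6 | 4 |
| $\mathrm{TD}(V)$ for $V=\mathbb Z_3$, $\mathbb Z_5$ or $\mathbb Z_2^m$, $m\ge2$ | 6 | 4 |
| 2-subsets and 3-subsets of an $n$-set, $n\ge5$ | 6 | 5 or 6 |
| the classical quadrangles of orders $(2,2)$, $(2,4)$ | 8 | 4 |
| the Foster graph | 10 | 8 |
| the classical hexagons of orders $(2,2)$, $(2,8)$ | 12 | 6 |
| the Ree–Tits octagon of order $(2,4)$ | 16 | 8 |

The main result is the following.

**Theorem B.** *Let $\Gamma$ be a bipartite graph of minimum valency 3 that is locally $(G,s)$-distance transitive, with $s$ even. Then either $\Gamma$ has girth greater than $2s$ and is locally $(G,s)$-arc transitive, or $\Gamma\in\mathcal E$. Conversely, every member of $\mathcal E$ is locally distance transitive.*

For odd $s\ge3$, the theorem applies to $s-1$. The parity condition cannot simply be dropped (Section 7).

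**Corollary C.** *The finite locally distance transitive graphs of minimum valency 3 are exactly the members of $\mathcal E$, together with $K_4$, the Petersen graph, the dodecahedron, the Coxeter graph and the Biggs–Smith graph.*

**Corollary D.** *Let $\Gamma$ be a finite bipartite locally $(G,s)$-distance transitive graph of minimum valency $k\ge3$. Then $s\le 9k-7$, whatever the other valency is. If $k=3$, then $s\le9$, and $s=9$ occurs.*

## 2. Quoted results

We use the standard eigenvalue theory of distance-regular graphs [4, §4.1] and the results below. Through (R1), (R3) and (R4), Theorem B and the corollaries depend on the classification of finite simple groups. Theorem A does not.

**(R1)** (van Bon and Stellmacher [3].) Let $\Gamma$ be finite and locally $(G,s)$-arc transitive, with all valencies at least 3. Then $s\le9$. If $s\ge6$, the stabilisers of two adjacent vertices form a weak $BN$-pair. In particular, in that case there is a prime $p$ such that each valency is one more than a power of $p$.

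**(R2)** A regular graph in which the distance partition from every vertex is equitable is distance-regular ([10]; see also [9, §2]). The bipartite cubic distance-regular graphs are $K_{3,3}$, the 3-cube, the Heawood, Pappus, Desargues and Foster graphs, and Tutte's 8-cage and 12-cage [4, Theorem 7.5.1]. All eight belong to $\mathcal E$.

**(R3)** (Buekenhout and Van Maldeghem [5].) A finite thick generalised $r$-gon with $r\ge4$, three points per line and a group acting distance-transitively on points is one of the quadrangles, hexagons or octagons in $\mathcal E$.

**(R4)** (Key and Shult [11].) A finite Steiner triple system with a 2-transitive group consists of the points and lines of some $\mathrm{PG}(n,2)$ or $\mathrm{AG}(n,3)$.

**(R5)** (Devillers and Hall [8].) A *Latin square design* has three classes of points, each line meets each class once, and two points in different classes lie on a unique line. A finite Latin square design whose group is transitive of rank at most 3 on points is $\mathrm{TD}(V)$ for an elementary abelian group $V$.

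**(R6)** For $t\ge2$ there is no distance-regular graph of diameter at least 2 with intersection array $\{2(t+1),2t,\dots,2t;1,\dots,1\}$. For diameter 2 this follows from the friendship theorem. For larger diameter it is the nonexistence of Moore geometries, due to Damerell, Georgiacodis and Fuglister; see [4, §6.8].

**(R7)** (Wilbrink and Brouwer [14].) There is no strongly regular graph with parameters $(57,14,1,4)$.

## 3. Proof of Theorem A

Suppose that $\Gamma$ is bipartite and locally $(G,s)$-distance transitive. We may replace $G$ by its subgroup preserving the two parts. By connectedness, $G$ is transitive on points and on lines. The convention $s\le\operatorname{diam}\Gamma$ will not be used in the proofs of Theorem A(1) and Theorem B.

If the girth exceeds $2s$, then for $i\le s$ the $i$-arcs from $v$ correspond bijectively to $\Gamma_i(v)$. So $\Gamma$ is locally $(G,s)$-arc transitive. Conversely, local $s$-arc transitivity implies local $s$-distance transitivity whenever $s\le\operatorname{diam}\Gamma$. Hence part (2) follows from part (1).

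Assume now that the girth is $2r\le2s$. Every arc of length at most $r$ is a geodesic, and geodesics of length less than $r$ are unique. Put
$$C(u,v)=\{w\in\Gamma_1(v): d(u,w)=d(u,v)-1\},\qquad c(u,v)=|C(u,v)|.$$
If $u'$ lies on a geodesic from $u$ to $v$, then
$$C(u',v)\subseteq C(u,v).\tag{1}$$
For $d(u,v)=i\le s$, the number $c(u,v)$ depends only on $i$ and the part containing $u$. Call it $c_i$ if $u$ is a point and $c_i'$ if $u$ is a line. Since there is a $2r$-cycle, $c_r,c_r'\ge2$.

Suppose $d(w,v)=r-1$. Let $N_w$ and $N_v$ be the sets of neighbours of $w$ and $v$ that are not on the geodesic joining them. Define a bipartite graph $\mathcal M(w,v)$ with parts $N_w,N_v$ by joining $w'$ to $v'$ when $d(w',v')=r-1$. For all other such pairs, $d(w',v')=r+1$.

In $\mathcal M(w,v)$, each $w'\in N_w$ has degree $c(w',v)-1$ and each $v'\in N_v$ has degree $c(v',w)-1$. These degrees are positive and constant on each side. Counting edges shows that if all neighbours of $A\subseteq N_w$ lie in $B\subseteq N_v$, then
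$$|A|/|N_w|\le |B|/|N_v|.\tag{2}$$

Suppose there is a geodesic $u=u_0,u_1,\dots$ of length $(k-1)(r-1)+2$ starting at a point. For $0\le j\le k-1$ put
$$z_j=u_{1+j(r-1)},\qquad \rho_j=\frac{c(u,z_j)-1}{\deg z_j-1}.$$
Take $w=z_j$, $v=z_{j+1}$ and $A=C(u,w)\subseteq N_w$. By the triangle inequality, all neighbours of $A$ in $\mathcal M(w,v)$ lie in $C(u,v)\cap N_v$, a set of size $c(u,v)-1$. So (2) gives
$$\rho_{j+1}\ge\rho_j+\frac1{\deg z_j-1}.\tag{3}$$

We show by induction that $\rho_j\ge j/(k-1)$, starting from $\rho_0=0$. Since $z_0$ is a line, at least one of $z_j,z_{j+1}$ is a line. If $z_j$ is a line, the inductive step is (3). If $z_{j+1}$ is a line, then $\rho_{j+1}$ is an integer multiple of $1/(k-1)$ that exceeds $j/(k-1)$, and the step again follows.

Thus $\rho_{k-1}\ge1$, so every neighbour of $z_{k-1}$ is closer to $u$ than $z_{k-1}$ is. But the geodesic continues past $z_{k-1}$, a contradiction. ∎

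## 4. Theorem B: examples and first reductions

**Lemma 1.** *Let $V$ be a finite elementary abelian $p$-group with $|V|\ge3$. The stabiliser of a line in $\operatorname{Aut}\mathrm{TD}(V)$ is transitive on the lines at distance 4 if and only if $p=2$ or $|V|\in\{3,5\}$. In these cases $\mathrm{TD}(V)$ is locally distance transitive.*

*Proof.* Translations by triples with sum $0$ act transitively on lines. Consider an automorphism fixing $L=(0,0,0)$. It permutes the three classes of points. After composing with a coordinate permutation, it is given by permutations $\alpha_i$ of $V$ that fix $0$ and satisfy
$$\alpha_1(a)+\alpha_2(b)+\alpha_3(-a-b)=0.$$
Putting $a=0$ and $b=0$ in turn gives $\alpha_1(a)=\alpha_2(a)=-\alpha_3(-a)$ for all $a$. Hence the $\alpha_i$ are additive and equal, and the stabiliser of $L$ is $\mathrm{GL}(V)\times S_3$.

The lines at distance 4 from $L$ are those with all entries nonzero. If $p=2$, their first two entries are linearly independent, so they form one orbit.

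If $p$ is odd, those with two equal entries form one orbit, represented by $(a,a,-2a)$. For $a\neq0$, the triple $(a,b,-a-b)$ has distinct nonzero entries exactly when $b\notin\{0,a,-a,-2a,-a/2\}$. Such a $b$ exists exactly when $|V|>5$. This proves the first assertion.

The group $\mathrm{GL}(V)\times S_3$ is transitive on the points of $L$, on the other lines meeting $L$, and on the points off $L$. The stabiliser of the point $(0,1)$ contains $\mathrm{GL}(V)$, the translations by $(0,b,-b)$ and the transposition $(2\,3)$. These generate a group transitive on each of its four spheres. ∎

The other members of $\mathcal E$ are also locally distance transitive. For $K_{3,n}$ and the subset graphs, use the symmetric groups. For $\mathrm{PG}(n,2)$ and $\mathrm{AG}(2,3)$, the orbit of a pair of subspaces is determined by their dimensions and the size of their intersection. The cube and the Foster graph are distance-transitive [2]. The polygons are Moufang, so their groups are transitive on apartments with a marked flag. This proves the last sentence of Theorem B.

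For the main assertion, we must prove that $\Gamma\in\mathcal E$ when the girth is $2r\le 2s$. By Theorem A, $\Gamma$ is finite. Name the parts so that lines have valency 3 and points have valency $t+1\ge3$. Since $s$ is even, **we have $s\ge r+1$ when $r$ is odd.**

**Lemma 2.** *Suppose that $i\ge r$, that $G_u$ is transitive on $\Gamma_i(u)$, and that the vertices of $\Gamma_i(u)$ have valency 3. Then $\Gamma_{i+1}(u)$ is empty or a single $G_u$-orbit.*

*Proof.* By (1), $c(u,v)\ge2$ for $v\in\Gamma_i(u)$. So each such $v$ has at most one neighbour in $\Gamma_{i+1}(u)$. ∎

If $t=2$, Lemma 2 shows that $\Gamma$ is locally distance transitive, and (R2) gives $\Gamma\in\mathcal E$. **From now on $t\ge3$.**

Since the girth exceeds $2(r-1)$, the graph is locally $(G,r-1)$-arc transitive. So (R1) gives
$$r\le10,\qquad\text{and } t \text{ is a power of 2 if } r\ge7.\tag{4}$$
Let $\Delta$ be the collinearity graph: its vertices are the points, joined when they are at distance 2 in $\Gamma$. The symbol $d(\cdot,\cdot)$ always denotes distance in $\Gamma$.

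## 5. The case of even $r$

Take a point and a line at distance $r-1$, and count the edges of their graph $\mathcal M$. This gives
$$t(c_r'-1)=2(c_r-1),\qquad c_r'\in\{2,3\}.$$
If $c_r'=3$, then $c_r=t+1$, so $\Gamma$ has diameter $r$ and is a generalised $r$-gon. It is $K_{3,t+1}$ if $r=2$, and otherwise it belongs to $\mathcal E$ by (R3).

We now assume that $c_r'=2$, so that $c_r=t/2+1$, and derive a contradiction. For a line $L$, the set $\Gamma_{r+1}(L)$ is nonempty and is a $G_L$-orbit by Lemma 2. Therefore $G$ is transitive on point–line pairs at distance $r+1$. Thus $c_{r+1}$ is well defined, and it equals 2 or 3.

**Lemma 3.** $c_{r+1}=3$.

*Proof.* We use the standard technique of circuit chasing. Suppose $c_{r+1}=2$, and let $x$ be a point and $N$ a line at distance $r+1$. For $L\in C(N,x)$, the sets $C(L,N)\subseteq C(x,N)$ both have size 2, so they are equal. Hence:

$(*)$ Every vertex of $C(N,x)$ is at distance $r-1$ from every vertex of $C(x,N)$.

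Both sets in $(*)$ have at least two elements. We can therefore choose two geodesics from $x$ to $N$ with different first edges and different last edges. They form a closed non-backtracking walk $(z_i)$, indexed modulo $2r+2$. Any $r$ consecutive steps form a geodesic, so
$$\delta_i:=d(z_i,z_{i+r+1})\in\{r-1,r+1\}.$$

If $\delta_i=r+1$, then $(*)$ applied to the pair $z_i,z_{i+r+1}$ gives $\delta_{i+1}=r-1$.

Suppose instead that $\delta_i=r-1$. The vertices $z_{i\pm1}$ are at distance $r$ from $z_{i+r+1}$, and $z_{i+r},z_{i+r+2}$ are at distance $r$ from $z_i$. So these four vertices belong to $\mathcal M(z_i,z_{i+r+1})$. That graph has the edges $z_{i+1}z_{i+r}$ and $z_{i-1}z_{i+r+2}$. One of $z_{i+1},z_{i+r+2}$ is a line, and so has degree $c_r'-1=1$ there. Hence these two vertices are not joined, and $\delta_{i+1}=r+1$.

Thus $\delta_i$ alternates between its two values. This is impossible, because $\delta_{i+r+1}=\delta_i$ and $r+1$ is odd. ∎

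So every point has eccentricity $r+1$. For a point $x$,
$$|\Gamma_r(x)|=\frac{4(t+1)(2t)^{r/2-1}}{t+2}.$$
Reducing the numerator modulo $t+2$ shows that $t+2$ divides $2^r$. As $t\ge3$, we get $r\ge4$ and $t=2\tau$ with $\tau>1$ odd. By (4), $r\in\{4,6\}$.

**The case $r=4$.** Here $t\in\{6,14\}$, and $\Delta$ is strongly regular with parameters $(57,14,1,4)$ or $(136,30,1,8)$. The first is excluded by (R7). In the second, the nontrivial eigenvalues are the irrational roots of $\theta^2+7\theta-22$. Their multiplicities must be equal, but they sum to 135.

**The case $r=6$.** Here $\tau\in\{3,7,15,31\}$, and $\Delta$ is distance-regular with array $\{4\tau+2,4\tau,4\tau;1,1,\tau+1\}$. Its nontrivial eigenvalues are the numbers $y+1$, where
$$y^3+(\tau+2)y^2-6\tau y-4\tau(\tau+2)=0.$$
Sign changes place the three roots in the following open intervals.

| $\tau$ | Intervals |
|---|---|
| 3 | $(-7,-6),\ (-3,-2),\ (3,4)$ |
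| 7 | $(-11,-10),\ (-5,-4),\ (5,6)$ |
| 15 | $(-19,-18),\ (-7,-6),\ (8,9)$ |
| 31 | $(-35,-34),\ (-10,-9),\ (11,12)$ |

The cubic has no integer root, so it is irreducible over $\mathbb Q$. The three eigenvalues therefore have a common multiplicity $m$. The adjacency matrix has trace zero, so $4\tau+2+m(1-\tau)=0$, which gives $m\le7$. Then $\Delta$ has at most 22 vertices. But each vertex has $(4\tau+2)4\tau\ge168$ vertices at distance 2 in $\Delta$, a contradiction.

## 6. The case of odd $r$

Write $r=2h+1$, so that $1\le h\le4$. Both $c_r$ and $c_r'$ count the geodesics between a point and a line at distance $r$. Hence $c_r=c_r'\in\{2,3\}$.

Suppose $c_r=3$. Then points have eccentricity $r$, and $\Delta$ has diameter $h$ and array $\{2(t+1),2t,\dots,2t;1,\dots,1\}$. By (R6), $h=1$. So $\Gamma$ is a Steiner triple system on whose points $G$ is 2-transitive. Since $s\ge4$, the group is also transitive on pairs of disjoint lines. This excludes $\mathrm{AG}(n,3)$ for $n\ge3$, which has both parallel and skew pairs. By (R4), $\Gamma\in\mathcal E$.

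Assume from now on that $c_r=2$. Then **every graph $\mathcal M(w,v)$ is a perfect matching, and every $r$-arc lies on a unique $2r$-cycle.**

Let $x$ be a point and $M$ a line at distance $r$. Let $y$ be the unique point of $M$ at distance $r+1$ from $x$. The two lines of $C(M,x)$ lie in $C(y,x)$. Each of the other $t-1$ lines $L$ through $x$ satisfies $d(L,M)=r+1$ and $C(x,M)\subseteq C(L,M)$. For such a line, $d(L,y)=r$ if and only if $c_{r+1}'=3$. Therefore
$$(c_{r+1},c_{r+1}')=(t+1,3)\quad\text{or}\quad(2,2).$$

### 6.1. The case $(c_{r+1},c_{r+1}')=(t+1,3)$

Here $\Gamma$ has diameter $r+1$.

Suppose $h=1$. A point off a line is collinear with exactly two of its points. Hence two non-collinear points have the same neighbours in $\Delta$, and being equal or non-collinear is an equivalence relation. Every line meets every class exactly once. So $\Gamma$ is a Latin square design, and $G$ has rank 3 on its points. By (R5) and Lemma 1, $\Gamma\in\mathcal E$.

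Suppose $h\ge2$. Then $\Delta$ is distance-regular of diameter $h+1$, with array
$$\{2(t+1),2t,\dots,2t,t;\ 1,\dots,1,2(t+1)\}.$$
Its spheres have sizes $\kappa_0=1$, $\kappa_i=2(t+1)(2t)^{i-1}$ for $1\le i\le h$, and $\kappa_{h+1}=t(2t)^{h-1}$.

Substitution in the three-term recurrence shows that $-(t+1)$ is an eigenvalue, with standard sequence
$$u_i=(-1/2)^i\quad(0\le i\le h),\qquad u_{h+1}=-2u_h.$$
Put $\sigma=t/2$. The multiplicity of this eigenvalue is
$$m=\frac{\sum_i\kappa_i}{\sum_i\kappa_iu_i^2}
=\frac{(4\sigma)^h+2\sum_{i=0}^{h-1}(4\sigma)^i}{2\sigma^h+\sum_{i=0}^{h-1}\sigma^i}
=2^{2h-1}-\varepsilon_h,$$
where
$$\varepsilon_2=\frac6{2\sigma^2+\sigma+1},\qquad
\varepsilon_3=\frac{24\sigma+30}{2\sigma^3+\sigma^2+\sigma+1},\qquad
\varepsilon_4=\frac{96\sigma^2+120\sigma+126}{2\sigma^4+\sigma^3+\sigma^2+\sigma+1}.$$
Since $\sigma\ge3/2$, we have $0<\varepsilon_2<1$. For $h=3,4$, (4) gives $\sigma\in\{2,4,8,\dots\}$, and:

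* $\varepsilon_3=78/23$ for $\sigma=2$, while $0<\varepsilon_3<1$ for $\sigma\ge4$;
* $\varepsilon_4=750/47$ for $\sigma=2$ and $\varepsilon_4=2142/597$ for $\sigma=4$, while $0<\varepsilon_4<1$ for $\sigma\ge8$.

In every case $m$ is not an integer, a contradiction.

### 6.2. The case $c_{r+1}=c_{r+1}'=2$ with $h\le2$

Fix a point $x$. For $w\in\Gamma_{r-1}(x)$, let $\pi(w)$ be the line through $x$ on the geodesic to $w$. Define a set $T(x,w)$ by choosing one point other than $x$ on each line through $x$, as follows.

* On $\pi(w)$, choose the point at distance $r-3$ from $w$.
* On any other line $L$ through $x$, choose the unique point of $C(w,L)\setminus\{x\}$. This makes sense because $d(w,L)=r$.

Let $X$ be the graph on $\Gamma_{r-1}(x)$ whose edges are the pairs $C(x,M)$ with $M\in\Gamma_r(x)$. It is $t$-regular. An $n$-cycle of $X$ gives a $2n$-cycle of $\Gamma$, so $X$ has girth at least $r$.

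**Lemma 4.** *The map $\pi$ sends the $X$-neighbours of $w$ bijectively to the lines through $x$ other than $\pi(w)$. Moreover, $w\mapsto T(x,w)$ is constant on each component of $X$.*

*Proof.* Let $C(x,M)=\{w,w'\}$. The two geodesics from $x$ to $M$ form a $2r$-cycle, so $C(M,x)=\{\pi(w),\pi(w')\}$. Thus $\pi(w')$ is the partner of $M$ in the perfect matching $\mathcal M(x,w)$. This proves the first assertion.

The point of $T(x,w')$ on $\pi(w')$ is at distance $r-3$ from $w'$, and hence at distance at most $r-1$ from $w$. So it belongs to $T(x,w)$. By symmetry, the two sets also agree on $\pi(w)$.

For any other line $L$ through $x$, we have $d(M,L)=r+1$. By (1), both $C(w,L)$ and $C(w',L)$ lie in $C(M,L)$. All three sets have size 2, so they are equal. Hence $T(x,w)=T(x,w')$. ∎

**The case $h=1$.** For distinct collinear points $x,w$, put $Q(x,w)=\{x\}\cup T(x,w)$. This set consists of $x$, $w$ and their $t$ common neighbours in $\Delta$ off the line $xw$. In particular $Q(x,w)=Q(w,x)$.

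The set $T(x,w)$ consists of $w$ and its $X$-neighbours. So Lemma 4 gives $Q(x,w)=Q(x,a)$ for every $a\in T(x,w)$. Combining this with symmetry, any two distinct points $a,b\in Q(x,w)$ are collinear and satisfy $Q(a,b)=Q(x,w)$.

The sets $Q$ are therefore cliques of size $t+2$ that partition the edges of $\Delta$. As $\Delta$ has valency $2(t+1)$, each point lies in exactly two of them. So $\Delta$ is the line graph of a connected graph $K$ of valency $t+2$, whose vertices are these cliques.

A line of $\Gamma$ is a triangle of $\Delta$ contained in no $Q$, so it is the edge set of a triangle of $K$. Any two adjacent edges of $K$ lie in such a triangle. Hence $K=K_{t+3}$, and the lines are all its triangles. So $\Gamma$ is the inclusion graph of the 2-subsets and 3-subsets of a $(t+3)$-set, and $\Gamma\in\mathcal E$.

**The case $h=2$.** Let $\mathcal F=\{T(x,w):w\in\Gamma_4(x)\}$. The graph $X$ has $4t(t+1)$ vertices. Since its girth is at least 5, each component has at least $t^2+1$ vertices. By Lemma 4,
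$$|\mathcal F|\le\frac{4t(t+1)}{t^2+1}<8.\tag{5}$$

Take $T\in\mathcal F$ and a line $L$ through $x$. By Lemma 4, we can write $T=T(x,w)$ with $\pi(w)=L$. Let $x,L,z,N,w$ be the geodesic, and let $w^*$ be the third point of $N$. Both $T(x,w)$ and $T(x,w^*)$ choose $z$ on $L$.

For every other line $L'$ through $x$, the graph $\mathcal M(L',N)$ is a perfect matching between $L'\setminus\{x\}$ and $\{w,w^*\}$. Hence $T(x,w)$ and $T(x,w^*)$ choose different points on $L'$.

Label the two choices on each line through $x$ by $0$ and $1$, so that $\mathcal F\subseteq\mathbb F_2^{t+1}$. We have shown that $\mathcal F$ is invariant under adding $\mathbf 1+e_L$ for every $L$, where $\mathbf 1$ is the all-ones vector and $e_L$ is a standard basis vector. The span of these vectors contains every $e_L+e_{L'}$, so it has dimension at least $t$. Thus $|\mathcal F|\ge2^t\ge8$, contradicting (5).

### 6.3. The case $c_{r+1}=c_{r+1}'=2$ with $h\in\{3,4\}$

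By (4), $t-1$ is odd and greater than 1. Fix a point $x$ and a line $M$ at distance $r$. Let $\Omega$ be the set of $t-1$ lines through $x$ at distance $r+1$ from $M$.

The group $G_M$ is transitive on $\Gamma_{r+1}(M)$, and $c_{r+1}'=2$. So on the edges between $\Gamma_r(M)$ and $\Gamma_{r+1}(M)$, it has either one orbit or two orbits of equal size. Since $G_M$ is transitive on $\Gamma_r(M)$, the same alternative holds for $G_{M,x}$ on $\Omega$. As $|\Omega|$ is odd, $G_{M,x}$ is transitive on $\Omega$.

Choose a prime $p$ dividing $t-1$, and let $R$ be a Sylow $p$-subgroup of $G_{M,x}$. Then $R$ has odd order and fixes no element of $\Omega$. Let $\Phi$ be the component containing $x$ of the subgraph induced on the vertices fixed by $R$.

*Step 1: every line of $\Phi$ has valency 3 in $\Phi$.* Such a line has a fixed point. Since $R$ has odd order, it fixes the other two points as well.

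*Step 2: every arc of length at most $r$ in $\Phi$ lies on a $2r$-cycle in $\Phi$.* For $r$-arcs, this follows from the uniqueness of the cycle. The group $R$ fixes both geodesics from $x$ to $M$, so $\Phi$ contains a cycle. Each edge of $\Phi$ extends to an $r$-arc in $\Phi$, by walking towards a cycle and then around it. So every edge lies on a cycle, and $\Phi$ has minimum valency at least 2. Every shorter arc now extends to an $r$-arc.

*Step 3: every point of $\Phi$ has valency 2 in $\Phi$.* Suppose points $a,b$ are joined by an $(r-1)$-arc in $\Phi$. Then $R$ preserves the perfect matching $\mathcal M(a,b)$, so $a$ and $b$ have the same valency in $\Phi$.

Now let $a,L,a'$ be a 2-arc of $\Phi$, with $L$ a line. Place it on a $2r$-cycle in $\Phi$. The point opposite $L$ on this cycle is joined to both $a$ and $a'$ by $(r-1)$-arcs, so $a$ and $a'$ have the same valency. By connectedness, all points of $\Phi$ have the same valency as $x$, which is 2.

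*Step 4: counting.* Fix a line $L$ of $\Phi$. By Steps 2 and 3, a point at distance $r$ from $L$ in $\Phi$ has both its neighbours at distance $r-1$ from $L$. Hence every line of $\Phi$ is within distance $2h$ of $L$, and $\Phi$ has exactly $1+3(2^h-1)$ lines.

There are $3\cdot2^h$ arcs of length $r$ from $L$ in $\Phi$, so $L$ lies on $3\cdot2^{h-1}$ cycles of length $2r$. Each such cycle contains $r$ lines. The total number of $2r$-cycles in $\Phi$ is therefore
$$\frac{22\cdot12}{7}\quad\text{if }h=3,\qquad\frac{46\cdot24}{9}\quad\text{if }h=4.$$
Neither is an integer. This contradiction completes the proof of Theorem B. ∎

## 7. The corollaries, and sharpness

**Proof of Corollary C.** If $\Gamma$ is bipartite, apply the proof of Theorem B with any even $s\ge\operatorname{diam}\Gamma$. The girth is at most $2s$, so $\Gamma\in\mathcal E$. If $\Gamma$ is not bipartite, local transitivity implies vertex transitivity, so $\Gamma$ is cubic and distance-transitive. The five additional graphs in the statement are exactly the non-bipartite graphs in the classification of Biggs and Smith [2]. ∎

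**Proof of Corollary D.** Name the parts so that lines have valency $k$, and suppose $s\ge10$. By (R1), $\Gamma$ is not locally $(G,10)$-arc transitive, so its girth is at most 20. By Theorem A, points have eccentricity at most $9(k-1)+1$. Hence $s\le\operatorname{diam}\Gamma\le9k-7$.

If also $k=3$, Theorem B applied with $10$ in place of $s$ gives $\Gamma\in\mathcal E$. Then $\operatorname{diam}\Gamma\le8$, a contradiction. So $s\le9$ when $k=3$.

The incidence graph of the Ree–Tits octagon of order $(2,4)$ is locally 9-arc transitive, by the Moufang property. Take its connected regular cover with covering group the first homology group modulo $n$. All automorphisms lift to this cover, so it too is locally 9-arc transitive. Its valencies are 3 and 5, and its diameter is at least 9 for large $n$. It is therefore locally 9-distance transitive. ∎

**Sharpness of Theorem A.** For every $k$, the bound in part (1) is attained by the $k$-cube, with $r=2$. It is also attained, with $r=3$, by the inclusion graph of the $(k-1)$-subsets and $k$-subsets of an $n$-set for $n\ge2k$. This inclusion graph is locally distance transitive of diameter $2k$. So the linear dependence on $k$ in Corollary D is necessary.

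The threshold in part (2) cannot be lowered in general. Let $k\equiv3\pmod4$ be prime, and let $H$ be the group of maps $x\mapsto a^2x+b$ of $\mathbb F_k$ with $a\ne0$. This group is 2-homogeneous but not 2-transitive. So $\mathbb Z_2^k\rtimes H$ is locally 2-distance transitive on the $k$-cube but not locally 2-arc transitive. Every vertex has eccentricity $k$, which is exactly the threshold for $s=2$.

**The parity condition in Theorem B.** On $\mathrm{TD}(\mathbb Z_{13})$, let $G$ be generated by the translations and the pairs $(\lambda,\pi)\in\mathbb Z_{13}^{\times}\times S_3$ for which $\lambda$ is a square exactly when $\pi$ is even. Since $-1$ is a square modulo 13, inspecting the spheres as in Lemma 1 shows that this action is locally 3-distance transitive. A line stabiliser has order 36, but 72 arcs of length 3 start at each line. So the action is not locally 3-arc transitive, although $\mathrm{TD}(\mathbb Z_{13})\notin\mathcal E$. I do not decide whether the dichotomy between local $s$-arc transitivity and membership of $\mathcal E$ also holds for $s=5,7,9$.
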